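\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\YY}{\mathcal Y}
\DeclareMathOperator{\ini}{in}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{corollary}[theorem]{COROLLARY}
\newtheorem{proposition}[theorem]{PROPOSITION}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{DEFINITION}
\newtheorem{remark}[theorem]{REMARK}
\newtheorem{examples}[theorem]{EXAMPLES}
\newtheorem{question}[theorem]{QUESTION}

\begin{document}
\noindent{\large SYMBOLIC POWERS OF LADDER AND SCHUBERT\\ DETERMINANTAL IDEALS}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{INTRODUCTION}

Throughout, $R=K[X]$ is the polynomial ring in the entries of a generic
$m\times n$ matrix $X=(x_{ij})$ over an arbitrary field $K$. We study prime
ideals $I\subset R$ that are defined by bounding the ranks of several
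submatrices of $X$, and ask when
\begin{equation}\label{main}
\ini(I^{(k)})=\ini(I)^{(k)}\qquad\text{for all }k\ge1.
\end{equation}

Bruns and Conca \cite[Theorem 7.1]{BC} proved \eqref{main} for the ideal $I_t$
of all $t$-minors and a diagonal term order. Their proof uses the
Knuth--Robinson--Schensted correspondence (KRS) and the Gr\"obner bases found in
\cite{BC98}. They asked whether the same holds for the ideals cogenerated by a
minor, and proposed generators for their symbolic powers
\cite[Questions 8.3]{BC}. Sullivant \cite{Su} later treated generic minors,
symmetric minors and Pfaffians by a uniform method that avoids KRS. In these
results all the defining minors have one size.

For minors of different sizes the strongest results known to us are those of
De Stefani, Monta\~no, N\'u\~nez-Betancourt, Seccia and Varbaro \cite{DMNSV}.
They show that the symbolic Rees algebra of a mixed two-sided ladder
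determinantal ideal is Noetherian, and strongly $F$-regular over a perfect field
of characteristic $p>0$. They obtain \eqref{main} for $p\gg0$ under the
hypothesis that this algebra has a finite Sagbi basis. For unmixed ladders such
a basis is provided by \cite{BC98}; for mixed ladders they leave its existence
open.

We prove \eqref{main} for all mixed ladders over every field, and we determine
exactly which Schubert determinantal ideals satisfy it for an antidiagonal
order. In all the positive cases we obtain Gr\"obner bases of the symbolic
powers, consisting of products of minors, and a finite Sagbi basis of the
symbolic Rees algebra.

Section \ref{SectCh} contains a criterion for \eqref{main}. It rests on a
version of the Greene--Kleitman theorem \cite{GK} in which the price of a chain
depends on its end points.

In Section \ref{SectLa} the criterion is applied to ladders whose rank bounds
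may vary along both borders (Theorem \ref{ladder}). This class contains the
$I_t$, the mixed ladder ideals, the vexillary Schubert determinantal ideals and
the cogenerated ideals. As a consequence we answer all four parts of
\cite[Questions 8.3]{BC}: the two on symbolic powers affirmatively, and the two
on KRS and straightening negatively.

Sections \ref{SectSch} and \ref{SectPe} are devoted to the Schubert
determinantal ideal $I_w$ of an arbitrary permutation $w$. For an antidiagonal
order, \emph{$I_w$ satisfies \eqref{main} if and only if $w$ avoids the pattern
$1432$}, and otherwise the equality fails for $k=3$ (Theorem \ref{schubert}).
The pattern was suggested by a theorem of Gao \cite{Ga}, according to which it
also decides whether the reduced pipe dreams of $w$ are connected by simple
ladder moves.

\section{RANK CONDITIONS AND CHAINS}\label{SectCh}

The elements of $G=\{1,\dots,m\}\times\{1,\dots,n\}$ are called \emph{cells},
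and $x^C=\prod_{c\in C}x_c$ for $C\subset G$. We fix a term order that is
\emph{diagonal} or \emph{antidiagonal}: it selects from every minor the product
of the diagonal, respectively antidiagonal, entries. Accordingly we set
$$
(i,j)\prec(i',j')\iff
\begin{cases}
i<i',\ j<j'&\text{in the diagonal case,}\\
i>i',\ j<j'&\text{in the antidiagonal case.}
\end{cases}
$$
Chains and antichains of cells refer to $\prec$, and chains are non-empty. For
each chain $C$ there is a unique minor $\mu_C$ with $\ini(\mu_C)=x^C$.

For a prime ideal $I$ one has $I^{(k)}=I^kR_I\cap R$. For a squarefree monomial
ideal $J$ one has $J^{(k)}=\bigcap P^k$, where $P$ runs through the minimal
primes of $J$. The first lemma is due to Sullivant \cite[Proposition 5.1]{Su}.
We include a proof valid over every field.

\begin{lemma}\label{upper}
If $I$ is prime and $\ini(I)$ is squarefree, then
$\ini(I^{(k)})\subset\ini(I)^{(k)}$.
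\end{lemma}

\begin{proof}
Let $Z$ be a matrix of new variables. Under the map $R\to(R/I)[Z]$,
$X\mapsto X+Z$, the preimage of the prime ideal $(Z)$ is $I$. Since $(Z)^k$ is
primary, $I^{(k)}$ is mapped into $(Z)^k$. So for $0\ne f\in I^{(k)}$ and
$|a|<k$ the coefficient $f_a$ of $z^a$ in $f(X+Z)$ belongs to $I$.

Let $P$ be a minimal prime of $\ini(I)$, and write $\ini(f)=x^ax^b$, where $x^a$
involves only variables in $P$ and $x^b$ none of them. Then
$\ini(f_a)=x^b\notin P$. Hence $f_a\notin I$, and $|a|\ge k$.
\end{proof}

A \emph{system of rank conditions} is a set $\YY$ of pairs $(Y,\rho)$, where $Y$
is a submatrix of $X$ and $\rho\in\NN$. Its ideal is
$I(\YY)=\sum I_{\rho+1}(Y)$. For a minor $\mu$ of size $t$ let
$$
\gamma(\mu)=\max\bigl(\{0\}\cup
\{t-\rho:(Y,\rho)\in\YY,\ \mu\text{ is a minor of }Y\}\bigr),
$$
and for a product of minors $\Delta=\mu_1\cdots\mu_s$ let
$\gamma(\Delta)=\sum\gamma(\mu_i)$. For $\YY=\{(X,t-1)\}$ this is the function
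$\gamma_t$ used in \cite{BC}.

\begin{lemma}\label{lower}
If $I=I(\YY)$ is prime and $\gamma(\Delta)\ge k$, then $\Delta\in I^{(k)}$.
\end{lemma}

\begin{proof}
Let $(Y,\rho)\in\YY$. Row and column operations over the local ring $R_I$
transform $Y$ into the direct sum of an identity matrix of size at most $\rho$
and a matrix with entries in $IR_I$. Therefore $I_t(Y)\subset I^{t-\rho}R_I$ for
$t\ge\rho$.
\end{proof}

\begin{definition}
The system $\YY$ is \emph{tight} if $I=I(\YY)$ is prime, $\ini(I)$ is
squarefree, and, for all $k$, each monomial in $\ini(I)^{(k)}$ is divisible by
$\ini(\Delta)$ for a product of minors $\Delta$ with $\gamma(\Delta)\ge k$.
\end{definition}

As in \cite{BC}, we write $J_{\le h}$ for the intersection of the primary
components of $J$ of height at most $h$.

\begin{proposition}\label{conseq}
Let $\YY$ be tight, and let $h$ be the height of $I=I(\YY)$.
\begin{itemize}
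\item[(a)] $\ini(I^{(k)})=\ini(I^k)_{\le h}=\ini(I)^{(k)}$ for all $k$.
\item[(b)] The products of minors $\Delta$ with $\gamma(\Delta)\ge k$ form a
Gr\"obner basis of $I^{(k)}$.
\item[(c)] The $x_{ij}$ and the elements $\mu T^l$, where $\mu$ is a minor and
$1\le l\le\gamma(\mu)$, form a Sagbi basis of $\bigoplus_k I^{(k)}T^k$. This
algebra and its initial algebra are finitely generated, normal and
Cohen--Macaulay.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemmas \ref{lower} and \ref{upper},
$$
\bigl(\ini(\Delta):\gamma(\Delta)\ge k\bigr)\subset\ini(I^{(k)})
\subset\ini(I)^{(k)},
$$
and tightness makes both inclusions equalities. It follows that
$\ini(I)^k\subset\ini(I^k)\subset\ini(I)^{(k)}$, so these three ideals agree
locally at the minimal primes of $\ini(I)$. The latter all have height $h$,
since the initial ideal of a prime ideal is equidimensional. This proves (a) and
(b).

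By (b) the initial monomials of the elements in (c) generate the initial algebra
$\bigoplus_k\ini(I)^{(k)}T^k$. Its monomials are singled out by homogeneous
linear inequalities on the exponents. Hence it is normal, and Cohen--Macaulay by
Hochster's theorem. Both properties pass from a finitely generated initial
algebra to the algebra itself \cite[Corollary 2.3]{CHV}.
\end{proof}

Let $(\Pi,\prec)$ be a finite poset with functions
$\alpha,\beta\colon\Pi\to\ZZ$. The \emph{excess} of a chain $C\subset\Pi$ is
$$
e(C)=|C|-\beta(\max C)+\alpha(\min C).
$$
A subset $F\subset\Pi$ is \emph{admissible} if it has a labelling
$\lambda\colon F\to\ZZ$ with
$$
\alpha(c)<\lambda(c)\le\beta(c),\qquad
c\prec d\ \Rightarrow\ \lambda(c)<\lambda(d)\qquad(c,d\in F).
$$
Evidently a chain contained in an admissible set has excess at most $0$. For
constant $\alpha$ and $\beta$ the next lemma is the Greene--Kleitman theorem,
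which was applied to determinantal ideals in \cite{SS} and \cite{Su}. The proof
adapts the flow argument of Frank \cite{Fr}.

\begin{lemma}\label{flow}
For every function $\nu\colon\Pi\to\NN$ there exist an admissible set $F$ and
chains $C_1,\dots,C_s$, $s\ge0$, such that each $c$ lies in at most $\nu(c)$ of
the chains and
$$
\sum_{i=1}^s e(C_i)\ge\sum_{c\in\Pi\setminus F}\nu(c).
$$
\end{lemma}

\begin{proof}
Replace each $c$ by $\nu(c)$ pairwise incomparable copies. Chains and admissible
sets of the new poset project to chains and admissible sets of $\Pi$, so we may
assume $\nu=1$.

Form a network with vertices $o$ and $c^-,c^+$ for $c\in\Pi$. The arcs
$c^-\to c^+$ have capacity $1$ and cost $-1$. The remaining arcs have infinite
capacity: $o\to c^-$ of cost $-\alpha(c)$, $c^+\to o$ of cost $\beta(c)$, and
$c^+\to d^-$ of cost $0$ for $c\prec d$. Every directed cycle passes through
$o$, corresponds to a chain $C$, and has cost $-e(C)$. Choose an integral
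circulation of minimal cost. It decomposes into cycles belonging to disjoint
chains $C_1,\dots,C_s$.

By minimality the residual network has no cycle of negative cost. So there is an
integer valued function $\pi$ on the vertices, with $\pi(o)=0$, such that
$\pi(u)-\pi(v)$ is at most the cost of $u\to v$ for each residual arc. Thus
$$
\alpha(c)\le\pi(c^-),\qquad \pi(c^+)\le\beta(c),\qquad
\pi(c^+)\le\pi(d^-)\quad(c\prec d),
$$
with equality whenever the corresponding arc carries flow. Moreover
$\pi(c^+)-\pi(c^-)$ is at most $1$ if $c$ lies in some $C_i$, and at least $1$
otherwise.

The set $F=\{c:\pi(c^+)>\pi(c^-)\}$ is admissible, with $\lambda(c)=\pi(c^+)$,
and its complement is covered by the $C_i$. Summation along $C_i$ gives
$$
\beta(\max C_i)-\alpha(\min C_i)=\sum_{c\in C_i}\bigl(\pi(c^+)-\pi(c^-)\bigr)
\le|C_i\cap F|.
$$
Hence $e(C_i)\ge|C_i\setminus F|$, and the lemma follows.
\end{proof}

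\begin{proposition}\label{crit}
Suppose that $I=I(\YY)$ is prime, and that there are disjoint sets
$\Pi_0,\Pi\subset G$ and functions $\alpha,\beta\colon\Pi\to\ZZ$ such that
\begin{itemize}
\item[(i)] $\gamma(x_c)=1$ for $c\in\Pi_0$, and $\gamma(\mu_C)\ge e(C)$ for all
chains $C\subset\Pi$;
\item[(ii)] every monomial in $\ini(I)$ is divisible by some $x_c$ with
$c\in\Pi_0$, or by $x^C$ for a chain $C\subset\Pi$ with $e(C)>0$.
\end{itemize}
Then $\YY$ is tight.
\end{proposition}

\begin{proof}
By (i) the divisors named in (ii) belong to $\ini(I)$. So they generate it, and
$\ini(I)$ is squarefree. Let $M=\prod x_c^{\nu(c)}\in\ini(I)^{(k)}$, and take
$F,C_1,\dots,C_s$ from Lemma \ref{flow} for the restriction of $\nu$ to $\Pi$.
As $F$ contains no chain of positive excess, the prime ideal
$P=(x_c:c\in\Pi_0\cup(\Pi\setminus F))$ contains $\ini(I)$. Thus $M\in P^k$. Put
$$
\Delta=\mu_{C_1}\cdots\mu_{C_s}\prod_{c\in\Pi_0}x_c^{\nu(c)}.
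$$
Then $\ini(\Delta)$ divides $M$, and
$\gamma(\Delta)\ge\sum_{c\in\Pi\setminus F}\nu(c)+\sum_{c\in\Pi_0}\nu(c)\ge k$.
\end{proof}

\section{LADDERS AND COGENERATED IDEALS}\label{SectLa}

In this section the term order is diagonal. The componentwise order of the cells
is denoted by $\le$, and $X[a,b]$ is the submatrix formed by the cells $c$ with
$a\le c\le b$. Note that an antichain for $\prec$ may have several cells in one
row or column.

\begin{theorem}\label{ladder}
Let $A,B\subset G$ be antichains, and let $\alpha_0\colon A\to\ZZ$ and
$\beta_0\colon B\to\ZZ$ satisfy $\alpha_0(a)\le\beta_0(b)$ whenever $a\le b$.
Then
$$
\YY=\bigl\{\bigl(X[a,b],\ \beta_0(b)-\alpha_0(a)\bigr):
a\in A,\ b\in B,\ a\le b\bigr\}
$$
is tight. In particular, $I=I(\YY)$ satisfies \eqref{main} and all the
conclusions of Proposition \ref{conseq}.
\end{theorem}

\begin{examples}\label{exa}
(a) For $A=\{(1,1)\}$, $B=\{(m,n)\}$, $\alpha_0=0$ and $\beta_0=t-1$ we recover
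\cite[Theorem 7.1]{BC}.

(b) Let $L\subset G$ be a ladder, that is, a subset convex for $\le$. Given an
antichain $B=\{b_1,\dots,b_v\}\subset L$ and positive integers $t_j$, let $I$ be
generated by the $t_j$-minors contained in $\{c\in L:c\le b_j\}$,
$j=1,\dots,v$. After reversal of the columns, the mixed ladder determinantal
ideals of Gorla \cite{Go} and of \cite{DMNSV} are of this form. The theorem
applies with $A$ the set of $\le$-minimal cells of $L$, $\alpha_0=0$ and
$\beta_0(b_j)=t_j-1$.

(c) The essential set of a vexillary ($2143$-avoiding) permutation $w$ is an
antichain \cite[Section 9]{Fu}. Taking it as $B$, with $A=\{(1,1)\}$, one
obtains the ideal $I_w$ of Section \ref{SectSch}.
\end{examples}

The main task is to show that $I$ is prime and to find $\ini(I)$. In the
examples this is known, see \cite{HT} and \cite{Go}. We give a direct argument
for the general case. It writes the matrices in $V(I)$ as sums of pieces of rank
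one, following the treatment of secant varieties by Sturmfels and Sullivant
\cite{SS}.

The term order extends uniquely to the group of Laurent monomials in the $x_c$.
Let $\varepsilon$ be a further variable. We compare Laurent monomials in the
$x_c$ and $\varepsilon$ by first setting $\varepsilon=1$, and break ties by
declaring $\varepsilon<1$. This total order is compatible with multiplication.

\begin{lemma}\label{rankone}
For every antichain $F\subset G$ there are Laurent monomials
$u_1,\dots,u_m$ and $v_1,\dots,v_n$ in the $x_c$ and $\varepsilon$ such that
$u_iv_j=x_{ij}$ for $(i,j)\in F$ and $u_iv_j<x_{ij}$ for all other cells.
\end{lemma}

\begin{proof}
The set $F$ lies on a path $\Gamma$ from $(m,1)$ to $(1,n)$ with unit steps up
or to the right. Each step enters a new row or a new column. So we can
successively solve the equations $u_iv_j=x_{ij}$ on $F$ and
$u_iv_j=\varepsilon x_{ij}$ on $\Gamma\setminus F$. Let $q_{ij}$ be the value of
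$x_{ij}/(u_iv_j)$ at $\varepsilon=1$. It is $1$ on $\Gamma$, and it suffices to
show that $q_{ij}>1$ elsewhere.

Suppose that $(i,j)$ lies strictly southeast of $\Gamma$, and choose
$(i',j')\in\Gamma$ with $(i',j')\prec(i,j)$. Since the order is diagonal,
$$
q_{ij}=q_{ij}q_{i'j'}>q_{ij'}q_{i'j}.
$$
The cells $(i,j')$ and $(i',j)$ lie on $\Gamma$ or southeast of it, so the right
hand side is at least $1$ by induction on $i+j$. The cells northwest of $\Gamma$
are treated symmetrically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ladder}]
Let $\Pi_0=\emptyset$, and let $\Pi$ consist of the cells that lie in some
$X[a,b]$ with $a\in A$, $b\in B$. For $c\in\Pi$ set
$$
\alpha(c)=\max\{\alpha_0(a):a\in A,\ a\le c\},\qquad
\beta(c)=\min\{\beta_0(b):b\in B,\ b\ge c\}.
$$
Given a chain $C\subset\Pi$, choose $a$ and $b$ at which $\alpha(\min C)$ and
$\beta(\max C)$ are attained. Then $\mu_C$ is a minor of $X[a,b]$, and so
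$\gamma(\mu_C)\ge e(C)$. This is condition (i) of Proposition \ref{crit}.

With new variables $u_{li},v_{lj}$ define a $K$-algebra homomorphism $\psi$ on
$R$ by
$$
\psi(x_{ij})=\sum_{\alpha(i,j)<l\le\beta(i,j)}u_{li}v_{lj}
\quad\text{for }(i,j)\in\Pi,\qquad \psi(x_c)=x_c\quad\text{for }c\notin\Pi.
$$
Its kernel $\mathfrak p$ is prime. We claim that $I\subset\mathfrak p$. Only
indices $l$ with $\alpha_0(a)<l\le\beta_0(b)$ occur in $\psi(X[a,b])$, and it is
enough to show that each of them contributes a matrix of rank at most $1$. The
index $l$ is absent from a cell $c$ of $X[a,b]$ exactly if $c\ge a'$ for some
$a'\in A$ with $\alpha_0(a')\ge l$, or $c\le b'$ for some $b'\in B$ with
$\beta_0(b')<l$. Since $a\not\prec a'$, one of the two inequalities expressing
$c\ge a'$ holds on all of $X[a,b]$. So the cells $c\ge a'$ fill complete rows or
complete columns of $X[a,b]$, and the same is true for the cells $c\le b'$. The
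contribution of $l$ is therefore the matrix $(u_{li}v_{lj})$ with some rows and
columns replaced by zero. The claim follows.

Now let $0\ne f\in\mathfrak p$ and $M=\ini(f)$. Suppose that $M$ is not
divisible by $x^C$ for any chain $C\subset\Pi$ of positive excess. Lemma
\ref{flow}, applied to the exponents of $M$, then yields an admissible set $F$
that contains all $c\in\Pi$ with $x_c\mid M$. Let $\lambda$ be its labelling.
Each $\lambda^{-1}(l)$ is an antichain, possibly empty. Substitute for
$u_{li},v_{lj}$ the Laurent monomials that Lemma \ref{rankone} attaches to it,
and let $\varphi$ be the resulting specialization of $\psi$.

For every cell $c$ all the monomials of $\varphi(x_c)$ are at most $x_c$, and
$x_c$ is the initial term of $\varphi(x_c)$ if $c\in F$ or $c\notin\Pi$. Hence
$\varphi(M)$ has initial term $M$, whereas the other monomials of $f$ only
produce smaller terms. So $\varphi(f)\ne0$, contradicting $\psi(f)=0$.

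Thus $\ini(\mathfrak p)\subset(x^C:e(C)>0)\subset\ini(I)$, the second inclusion
by (i). Together with $I\subset\mathfrak p$ this gives $I=\mathfrak p$ and
condition (ii).
\end{proof}

We turn to the ideal $I(\delta,X)$ cogenerated by
$\delta=[a_1,\dots,a_r\,|\,b_1,\dots,b_r]$. It is generated by the
$(r+1)$-minors of $X$ and, for $j=1,\dots,r$, the $j$-minors of the first
$a_j-1$ rows and those of the first $b_j-1$ columns. For
$\mu=[c_1,\dots,c_t\,|\,d_1,\dots,d_t]$ Bruns and Conca define
$\gamma_\delta(\mu)$ as the maximum of $0$ and the numbers $i-j+1$ for which
$c_i<a_j$ or $d_i<b_j$; here $1\le i\le t$, $1\le j\le r+1$ and
$a_{r+1}=b_{r+1}=\infty$. They extend $\gamma_\delta$ additively to products.
Parts (c) and (d) of \cite[Questions 8.3]{BC} are answered by

\begin{corollary}\label{cogen}
The products of minors $\Delta$ with $\gamma_\delta(\Delta)\ge k$ form a
Gr\"obner basis of $I(\delta,X)^{(k)}$, and
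$\ini(I(\delta,X)^{(k)})=\ini(I(\delta,X))^{(k)}$.
\end{corollary}

\begin{proof}
Take $A=\{(1,1)\}$ and $\alpha_0=0$. Let $B$ consist of $(m,n)$, with value $r$,
and of the cells $(a_j-1,n)$ and $(m,b_j-1)$, with value $j-1$; pairs with a
coordinate $0$ are omitted. This is an antichain, and Theorem \ref{ladder}
applies. The choice $i=t$ in the definition of $\gamma_\delta$ shows that
$\gamma\le\gamma_\delta$. So the products in question include a Gr\"obner basis.

They also belong to $I(\delta,X)^{(k)}$, as observed in \cite{BC}. In fact, if
$c_i<a_j$, expand $\mu$ along its first $i$ rows and apply Lemma \ref{lower} to
the $i$-minors that appear; if $d_i<b_j$, use columns.
\end{proof}

\begin{remark}
Parts (a) and (b) of \cite[Questions 8.3]{BC} have a negative answer. For
$\delta=[2\,|\,2]$ consider the straightening relation
$$
[1\,|\,2]\,[2\,|\,1]=[1\,|\,1]\,[2\,|\,2]-[1,2\,|\,1,2].
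$$
The value of $\gamma_\delta$ is $2$ on the left, and $1$ on both standard
bitableaux on the right. In the terminology of \cite{BC}, $\gamma_\delta$ is not
str-monotone, and hence not a KRS-invariant. Corollary \ref{cogen} shows that
$x_{11}x_{22}\notin I(\delta,X)^{(2)}$, so this ideal has no basis of standard
bitableaux at all.
\end{remark}

\section{SCHUBERT DETERMINANTAL IDEALS}\label{SectSch}

From now on $m=n$ and the term order is antidiagonal. For $w\in S_n$ let
$r(p,q)$ be the number of $i\le p$ with $w(i)\le q$, and let $X_{p,q}$ be the
submatrix formed by the first $p$ rows and $q$ columns. The \emph{Schubert
determinantal ideal} $I_w$ is the ideal of the system
$$
\YY_w=\{(X_{p,q},\,r(p,q)):1\le p,q\le n\}.
$$
It is prime, and its height is the length $\ell(w)$ (Fulton \cite{Fu}). Its
defining minors form a Gr\"obner basis (Knutson and Miller
\cite[Theorem B]{KM}). One says that $w$ \emph{contains} $1432$ if
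$w(i_1)<w(i_4)<w(i_3)<w(i_2)$ for some $i_1<i_2<i_3<i_4$, and that it
\emph{avoids} $1432$ otherwise.

\begin{theorem}\label{schubert}
The following are equivalent:
\begin{itemize}
\item[(a)] $w$ avoids $1432$;
\item[(b)] $\YY_w$ is tight;
\item[(c)] $\ini(I_w^{(k)})=\ini(I_w)^{(k)}$ for all $k$;
\item[(d)] $\ini(I_w^{(3)})=\ini(I_w)^{(3)}$.
\end{itemize}
\end{theorem}

Proposition \ref{conseq} gives (b)$\Rightarrow$(c), and (c)$\Rightarrow$(d) is
trivial. We prove (a)$\Rightarrow$(b) here, and (d)$\Rightarrow$(a) in the next
section. Set
$$
D=\{(p,q):w(p)>q,\ w^{-1}(q)>p,\ r(p,q)>0\},
$$
and note that for $p\le p'$ and $q'\le q$
\begin{equation}\label{rect}
r(p,q')+r(p',q)-r(p,q)-r(p',q')=|\{i:p<i\le p',\ q'<w(i)\le q\}|.
\end{equation}

\begin{lemma}\label{join}
Let $w$ avoid $1432$, and let $(p,q),(p',q')\in D$ with $p\le p'$, $q'\le q$ and
$r(p,q')>0$. Then both sides of \eqref{rect} vanish, and $(p',q)\in D$.
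\end{lemma}

\begin{proof}
Choose $i_0\le p$ with $w(i_0)\le q'$. As $w(p)>q$ and $w^{-1}(q')>p'$, both
inequalities are strict. If $i$ belonged to the set in \eqref{rect}, the
positions $i_0<p<i<w^{-1}(q')$ would form a pattern $1432$. So this set is
empty. If $p'>p$, then $w(p')>q'$ now forces $w(p')>q$, and for $p'=p$ this
holds by hypothesis. Symmetrically $w^{-1}(q)>p'$. Finally
$r(p',q)\ge r(p,q)>0$.
\end{proof}

\begin{lemma}\label{sep}
If $w$ avoids $1432$, there are functions
$\alpha_0,\beta_0\colon\{1,\dots,n\}\to\ZZ$ such that
$\beta_0(q)-\alpha_0(p)\ge r(p,q)$ whenever $r(p,q)>0$, with equality for
$(p,q)\in D$.
\end{lemma}

\begin{proof}
Consider the directed bipartite graph on the rows and columns that has an arc of
length $r(p,q)$ from row $p$ to column $q$ for $(p,q)\in D$, and an arc of length
$-r(p,q)$ from column $q$ to row $p$ whenever $r(p,q)>0$. We are asking for an
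integral potential whose increase along each arc is at most the length of the
arc. It exists if no closed walk has negative length. So let
$(p_i,q_i)\in D$, $i\in\ZZ/s\ZZ$, satisfy $r(p_i,q_{i+1})>0$ for all $i$. We must
show that
$$
\sigma=\sum_i r(p_i,q_i)-\sum_i r(p_i,q_{i+1})\ge0.
$$
This is clear for $s=1$. For $s>1$ we use induction, and choose $i$ with $p_i$
minimal.

If $q_i\le q_{i+1}$, delete $(p_i,q_i)$. The shorter sequence satisfies the
hypothesis since $r(p_{i-1},q_{i+1})\ge r(p_i,q_i)>0$. The deletion lowers
$\sigma$ by
$$
r(p_i,q_i)+r(p_{i-1},q_{i+1})-r(p_i,q_{i+1})-r(p_{i-1},q_i),
$$
which is non-negative by \eqref{rect}.

If $q_i>q_{i+1}$, replace the two cells $(p_i,q_i)$ and $(p_{i+1},q_{i+1})$ by
the single cell $(p_{i+1},q_i)$. By Lemma \ref{join} it belongs to $D$, and
$\sigma$ is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schubert}, (a)$\Rightarrow$(b)]
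Let $\Pi_0$ be the set of cells at which $r$ vanishes, and let $\Pi$ be its
complement. With the functions of Lemma \ref{sep} put
$$
\alpha(i,j)=\max_{p\ge i}\alpha_0(p),\qquad\beta(i,j)=\min_{q\ge j}\beta_0(q).
$$
For a chain $C\subset\Pi$, the cell $\min C$ has the largest row index and
$\max C$ has the largest column index. Therefore
\begin{equation}\label{exc}
e(C)=\max\{|C|-\beta_0(q)+\alpha_0(p):C\text{ lies in }X_{p,q}\}.
\end{equation}
All pairs $(p,q)$ in \eqref{exc} have $r(p,q)>0$ because $C\subset\Pi$. So Lemma
\ref{sep} yields $e(C)\le\gamma(\mu_C)$. Clearly $\gamma(x_c)=1$ for
$c\in\Pi_0$, and condition (i) of Proposition \ref{crit} holds.

By the theorem of Knutson and Miller, a monomial in $\ini(I_w)$ is divisible by
$x^C$ for a chain $C$ in some $X_{p,q}$ with $|C|>r(p,q)$. Choose these data
with $p+q$ minimal. If $w(p)\le q$, the removal of row $p$ would lower the rank
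by $1$ and $|C|$ by at most $1$. Hence $w(p)>q$, and likewise $w^{-1}(q)>p$. Now
either $C$ meets $\Pi_0$, or $C\subset\Pi$ and $(p,q)\in D$. In the second case
$e(C)\ge|C|-r(p,q)>0$ by \eqref{exc} and Lemma \ref{sep}. This is condition
(ii).
\end{proof}

\section{PENTAGONS AND THE THIRD SYMBOLIC POWER}\label{SectPe}

Odd cycles are the classical reason for which ordinary and symbolic powers of an
edge ideal differ; see \cite[Section 3]{Su}. We show that the extra generator
caused by a $5$-cycle cannot be lifted to a variety that is regular in
codimension $2$. The tool is McAdam's theorem \cite[Theorem 5.4.6]{HS}: if
$\mathfrak a$ is an ideal in a regular ring and $\mathfrak q$ is associated to
the integral closure of a power of $\mathfrak a$, then the height of
$\mathfrak q$ equals the analytic spread of $\mathfrak a_{\mathfrak q}$. In
particular it is at most the number of generators of
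$\mathfrak a_{\mathfrak q}$.

\begin{proposition}\label{obstr}
Let $I\subset R$ be a prime ideal of height $h$ such that $R/I$ is regular in
codimension $2$ and $\ini(I)$ is squarefree. Suppose that there are distinct
variables $y_1,\dots,y_5,z_1,\dots,z_{h-3}$ such that setting all other
variables equal to $1$ transforms $\ini(I)$ into
$$
H=(z_1,\dots,z_{h-3},\ y_1y_2,\ y_2y_3,\ y_3y_4,\ y_4y_5,\ y_5y_1).
$$
Then $\ini(I^{(3)})\ne\ini(I)^{(3)}$.
\end{proposition}

\begin{proof}
Let $N$ be the product of the other variables. A minimal prime of $\ini(I)$
contains $N$ or at least three of the $y_i$. So $M=y_1\cdots y_5N^3$ belongs to
$\ini(I)^{(3)}$. Assume that $M$ is the initial term of some $f\in I^{(3)}$.

Choose positive integral weights that represent the term order on $f$ and on a
Gr\"obner basis of $I$, and homogenize with a new variable $t$. This gives a
prime ideal $\tilde I\subset R[t]$ of height $h$ with
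$$
t\notin\tilde I,\qquad \tilde I+(t)=\ini(I)+(t),\qquad
(R[t]/\tilde I)[t^{-1}]\cong(R/I)[t,t^{-1}],
$$
and an element $\tilde f\in\tilde I^{(3)}$ congruent to $M$ modulo $t$. Let $S$
be the localization of $R[t]$ at $(t,y,z)$, a regular local ring of dimension
$h+3$, and let $\mathfrak a=\tilde IS$. Since $t$ is regular on $S/\mathfrak a$,
we have $\mathfrak a/t\mathfrak a\cong H\cdot S/(t)$. By Nakayama's lemma
$\mathfrak a$ is generated by $h+2$ elements.

Let $\mathfrak q\supset\mathfrak a$ be a non-maximal prime ideal of $S$. We
claim that $\mathfrak a_{\mathfrak q}$ is generated by $h$ elements. If
$t\notin\mathfrak q$, then $(S/\mathfrak a)_{\mathfrak q}$ is a localization of
$(R/I)[t,t^{-1}]$ of dimension at most $2$. It is regular, and the claim
follows. If $t\in\mathfrak q$, then $\mathfrak q$ contains the $z_j$ and misses
one of the $y_i$, say $y_1$. Locally $H$ is then generated by the $z_j$ and
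$y_2,y_5,y_3y_4$, and Nakayama's lemma applies again.

By McAdam's theorem the integral closure of $\mathfrak a^3$ has no associated
prime other than $\mathfrak a$. Hence it contains $\mathfrak a^{(3)}$, and in
particular $\tilde f$. Pass to the regular local ring $S/(t,z)$, whose maximal
ideal is $\mathfrak n=(y_1,\dots,y_5)$. The image of $\mathfrak a$ lies in
$\mathfrak n^2$, and $N$ is a unit. So $y_1\cdots y_5$ is integral over
$\mathfrak n^6$. This is impossible, since $\mathfrak n^6$ is integrally closed.
\end{proof}

The first hypothesis of the proposition is a known property of Schubert
varieties. We recall the reason.

\begin{lemma}\label{R2}
The ring $R/I_w$ is regular in codimension $2$.
\end{lemma}

\begin{proof}
We may assume that $K$ is algebraically closed. Regard $w$ as an element of
$S_{2n}$. The map sending an invertible $2n\times2n$ matrix to its northwest
$n\times n$ block is smooth and surjective. The preimage of $V(I_w)$ is also the
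preimage of the Schubert variety $\Omega_w$, of codimension $\ell(w)$, under the
smooth projection onto the flag variety \cite{Fu}. So it suffices to consider
$\Omega_w$.

Its singular locus is a union of varieties $\Omega_v$, with $v\ge w$ in Bruhat
order. By Lakshmibai and Seshadri \cite{LS}, the dimension of the tangent space
of $\Omega_w$ at the point $v$ is the number of transpositions $\tau$ with
$v\tau\ge w$. Suppose that $d=\ell(v)-\ell(w)\le2$. There are
$\binom{2n}2-\ell(v)$ transpositions with $v\tau>v$. There are exactly $d$ with
$w\le v\tau<v$, because $\ell(v)-\ell(v\tau)$ is odd and a Bruhat interval of
length $2$ has two interior elements. The total is $\dim\Omega_w$.
\end{proof}

It remains to find the $5$-cycle. The \emph{word} $Q(P)$ of a set $P$ of cells
is obtained by reading the rows from top to bottom, each from right to left, and
writing the simple transposition $s_{i+j-1}$ for $(i,j)\in P$. If $Q(P)$ is a
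reduced word for $w$, then $P$ is a \emph{reduced pipe dream} of $w$.
Transposition exchanges the reduced pipe dreams of $w$ and $w^{-1}$. We need two
more results of Knutson and Miller.
\begin{itemize}
\item[(P1)] The minimal primes of $\ini(I_w)$ are the ideals $(x_c:c\in E)$,
where $E$ is a reduced pipe dream of $w$ \cite[Theorem B]{KM}.
\item[(P2)] If $P$ contains a reduced pipe dream of $w$, then the sets
$P\setminus E$, where $E\subset P$ is such a pipe dream, are the facets of a
simplicial ball or sphere, the subword complex \cite[Theorem 3.7]{KMs}.
\end{itemize}
Let us call $P$ a \emph{pentagon} for $w$ if it contains distinct cells $c_i$,
$i\in\ZZ/5\ZZ$, such that all the sets $P\setminus\{c_i,c_{i+1}\}$ are reduced
pipe dreams of $w$.

\begin{lemma}\label{pent}
If $w$ contains $1432$, then there is a pentagon for $w$.
\end{lemma}

\begin{proof}
We use induction on $n$. Let $d=1$, or let $d=2$ and $w(1)=1$. Delete the entry
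in position $d$, and renumber the values to obtain $w'\in S_{n-1}$. Then
$$
w=s_{w(d)-1}\cdots s_{d+1}s_d\cdot(1\times w'),\qquad\ell(w)=w(d)-d+\ell(w'),
$$
where $1\times w'$ fixes $1$ and sends $i+1$ to $w'(i)+1$. So a pentagon for
$w'$ gives one for $w$: move it down one row, and add the cells $(1,j)$ with
$d\le j<w(d)$. By transposition we can in the same way delete the value $1$, or
the value $2$ if $w(1)=1$.

Hence we may assume that each of these deletions destroys all patterns $1432$.
Then every such pattern uses the position $1$ and the value $1$, so that
$w(1)=1$. Furthermore every decreasing subsequence of length $3$ begins in
position $2$ and ends with the value $2$. Let $2<i<j$ be the positions of such a
subsequence; thus $w(2)\ge4$, $j\ge4$ and $w(j)=2$. Put $i'=w^{-1}(3)$. If
$i'>i$, the positions $2,i,i'$ give a decreasing subsequence ending with $3$. If
$3<i'\le i$, the positions $3,i',j$ give one beginning in position $3$. We
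conclude that $w(3)=3$.

Set $a=w(2)-1\ge3$ and $b=j-1\ge3$. Then
$$
w=s_a\cdots s_3s_2\cdot v\cdot s_3s_4\cdots s_b,\qquad
\ell(w)=(a-1)+\ell(v)+(b-2),
$$
with a permutation $v$ that fixes $1,2,3,4$. Such a permutation has a reduced
pipe dream $E$ all of whose row and column indices are at least $3$: take one
for $k\mapsto v(k+4)-4$ and translate it by $(2,2)$. Let
$$
P=\{(1,2),\dots,(1,a)\}\cup\{(2,2)\}\cup\{(2,1),\dots,(b,1)\}\cup E.
$$
The letters of $E$ commute with $s_2$ and $s_3$, and those below row $k$ commute
with the letter $s_k$ of the cell $(k,1)$. Up to commutations, $Q(P)$ is
therefore
$$
s_a\cdots s_4\cdot Q(E)\cdot(s_3s_2s_3s_2s_3)\cdot s_4\cdots s_b.
$$
If two cyclically consecutive letters are omitted from the bracket, it becomes
$s_3s_2s_3$ or $s_2s_3s_2$. In each of the five cases the whole word has product
$w$ and length $\ell(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schubert}, (d)$\Rightarrow$(a)]
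Suppose that $w$ contains $1432$, and let $P$ be a pentagon for $w$. It has
$\ell(w)+2$ cells. By (P1), setting $x_c=1$ for all $c\notin P$ transforms
$\ini(I_w)$ into the Stanley--Reisner ideal of the complex in (P2). This complex
is a path or a cycle, and it contains the cycle $c_1,\dots,c_5$. So it equals
this cycle, and its ideal is generated by the five products
$x_{c_i}x_{c_{i+2}}$ and the variables of the remaining $\ell(w)-3$ cells of
$P$. By Lemma \ref{R2}, Proposition \ref{obstr} applies with $y_i=x_{c_{2i}}$,
and (d) fails.
\end{proof}

\begin{remark}
For $w=1432$ itself, $\ini(I_w)$ is the edge ideal of a $5$-cycle. Its symbolic
square is its ordinary square \cite[Section 3]{Su}, so that
$\ini(I_w^{(2)})=\ini(I_w)^{(2)}$ by Lemma \ref{upper}. Thus the exponent $3$ in
Theorem \ref{schubert}(d) cannot be lowered. Since $1432$ is vexillary, the same
ideal does satisfy \eqref{main} for every diagonal order.
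\end{remark}

By Example \ref{exa}(c) and Theorem \ref{schubert}, the ideal $I_w^{(k)}$ is
generated by the products of minors with $\gamma(\Delta)\ge k$ as soon as $w$
avoids one of the patterns $2143$ and $1432$. This statement does not mention a
term order, and our arguments do not decide it for the other permutations.

\begin{question}
Do the products of minors with $\gamma(\Delta)\ge k$ generate $I_w^{(k)}$ for
every permutation $w$?
\end{question}

\end{document}
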